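\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{On the interval thickness of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A proper edge-colouring by integers is an interval colouring if the colours at each vertex are consecutive. Let $\theta(n)$ be the least $k$ such that every graph on $n$ vertices is an edge-disjoint union of $k$ graphs admitting such colourings. Hollom, Portier and Versteegen proved that $c\frac{\log n}{\log\log n}\leq\theta(n)\leq n^{8/9+o(1)}$. We give short elementary proofs of the stronger bounds $c\log n\leq\theta(n)\leq 13n^{4/5}$.

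In the second part of the paper, we iterate the argument for the upper bound to show that in fact $\theta(n)=\Theta(\log n)$. This confirms the conjecture of Axenovich et al.\ that $\theta(n)=n^{o(1)}$.
\end{abstract}

\section{Introduction}

Interval colourings go back to Asratian and Kamalian \cite{AK}. An \emph{interval colouring} of a graph is a proper colouring of its edges by integers in which the colours at each vertex are consecutive, and a graph that has one is \emph{interval colourable}. Forests and regular bipartite graphs are interval colourable, while odd cycles are not.

The \emph{interval thickness} $\theta(G)$ is the least number of interval colourable subgraphs whose edge sets partition $E(G)$. If edges are meetings and colours are time slots, it counts the days needed to hold all the meetings with nobody kept waiting. We write $\theta(n)$ for the maximum of $\theta(G)$ over graphs on $n$ vertices.

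Asratian, Casselgren and Petrosyan \cite{ACP} obtained $\theta(n)\leq 2\lceil n/5\rceil$, and Axenovich and Zheng \cite{AZ} obtained $\theta(n)=o(n)$. Hollom, Portier and Versteegen \cite{HPV} then constructed bipartite graphs with $O((1000r)^{1000r})$ vertices and interval thickness at least $r$, and proved that
\[
c\frac{\log n}{\log\log n}\leq\theta(n)\leq n^{8/9+o(1)}.
\]
Independently, Axenovich, Gir\~ao, Powierski, Savery and Tamitegama proved $(\log n)^{1/3-o(1)}\leq\theta(n)\leq n^{5/6+o(1)}$. The two groups published a joint paper \cite{joint}, whose bounds $\Omega(\log n/\log\log n)$ and $n^{5/6+o(1)}$ are, to our knowledge, the best so far. Our first aim is to give simpler proofs of both bounds of \cite{HPV}, in the following stronger forms.

\begin{theorem}\label{thm:lower}
For every positive integer $r$, some bipartite graph $G$ with at most $2^{77r}$ vertices has $\theta(G)\geq r$. Consequently $\theta(n)\geq c\log n$ for all $n\geq2$, where $c>0$ is an absolute constant.
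\end{theorem}

\begin{theorem}\label{thm:upper}
We have $\theta(n)\leq 13n^{4/5}$ for every $n$.
\end{theorem}

The lower bounds in \cite{HPV,joint} use a random graph, establish its pseudorandomness, and then locate subgraphs of small diameter at many scales. Our graph is explicit. We sort one side by colour and cut it into equal blocks, after which Chebyshev's inequality and a geometric series finish the proof. The upper bounds in \cite{HPV,joint} rest on finding large regular subgraphs, by a density increment in \cite{HPV} and by a theorem of R\"odl and Wysocka \cite{RW} in \cite{joint}. We avoid that problem by choosing a subgraph greedily and filling its missing colours with pendant edges.

As in \cite{HPV,joint}, the lower bound answers a question from \cite{ACP}.

\begin{corollary}\label{cor:all}
Every positive integer is the interval thickness of some bipartite graph.
\end{corollary}

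In the second part of the paper, which is not needed for the results above, we fill the missing colours more economically and obtain a matching upper bound.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ such that every graph $G$ of maximum degree $\Delta\geq2$ has $\theta(G)\leq C\log\Delta$. Hence $\theta(n)=\Theta(\log n)$.
\end{theorem}

This confirms the conjecture in \cite{joint} that $\theta(n)=n^{o(1)}$.

All graphs are finite and simple. We write $[k]=\{1,\dots,k\}$, and $d_G(v,S)$ for the number of neighbours of $v$ in $S$. For disjoint sets $S,T$, the graph $G[S,T]$ consists of the edges of $G$ between them. A vertex \emph{sees} the colours of its incident edges.

\section{A lower bound on $\theta(n)$}\label{sec:lower}

Theorem~\ref{thm:lower} comes from the following construction. Its general shape, with one class $B$ joined to classes $A_i$ of geometrically increasing degrees, is that of \cite{HPV,joint}.

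\begin{theorem}\label{thm:construction}
Let $t\geq11$ be an integer and $p>4^t$ a prime, and put $s=p(p-1)$ and $m=ts$. Let
\[
A_i=\{(i,u,v): u,v\in\ZZ_p,\ v\neq0\}\quad(i\in[t]),\qquad A=A_1\cup\dots\cup A_t,\qquad B=\ZZ_p\times[m].
\]
Let $G$ be the bipartite graph in which $(i,u,v)\in A$ is joined to $(u+jv,k)\in B$ for all $j\in[2^{t+i}]$ and $k\in[m]$. Then $\theta(G)\geq t/11$.
\end{theorem}

Here $|A_i|=s$ and $|A|=m$, and each vertex of $A_i$ has degree $d_i=2^{t+i}m$. Note that $2^{t+i}\geq t^3$.

We need two lemmas. The first is the standard two-point sampling estimate (see Chor and Goldreich \cite{CG}).

\begin{lemma}\label{lem:sampling}
If $P\subseteq B$ and $|P|=|B|/t$, then at most $s/t$ vertices $a\in A$ have $d_G(a,P)>2d_G(a)/t$.
\end{lemma}

\begin{proof}
For $z\in\ZZ_p$, let $g(z)$ be the proportion of $\{z\}\times[m]$ lying in $P$, and let $h=g-1/t$. Then $|h|\leq1$ and $\sum_z h(z)=0$, so $\sum_{z\neq z'}h(z)h(z')\leq0$. Fix $i$, put $\ell=2^{t+i}$, and choose $a=(i,u,v)\in A_i$ uniformly at random. For distinct $j,j'\in[\ell]$, the pair $(u+jv,u+j'v)$ is a uniformly random pair of distinct elements of $\ZZ_p$. Hence
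\[
X=\frac{d_G(a,P)}{d_G(a)}-\frac1t=\frac1\ell\sum_{j=1}^{\ell}h(u+jv)
\]
satisfies $\EE X^2\leq\frac{1}{\ell p}\sum_z h(z)^2\leq\frac{1}{\ell p}\sum_z g(z)^2\leq\frac{1}{\ell t}$. By Chebyshev's inequality, $\PP(X>1/t)\leq t/\ell\leq1/t^2$. Summing over $i$ gives at most $ts/t^2$ such vertices.
\end{proof}

The second lemma is our only use of the interval condition. Suppose that $B$ is linearly ordered and $P$ is a nonempty set of consecutive vertices of $B$. A vertex $a\in A$ \emph{straddles} $P$ in a subgraph $H$ if it has an $H$-neighbour before $P$ and an $H$-neighbour after $P$.

\begin{lemma}\label{lem:straddle}
For every interval colourable $H\subseteq G$, the set $B$ can be ordered so that, whenever $a\in A$ straddles $P$ in $H$, we have $d_H(a',P)\leq d_H(a,P)+2m$ for all $a'\in A$.
\end{lemma}

\begin{proof}
Fix an interval colouring of $H$. Let $f(b)$ be the least colour seen by $b\in B$, or $0$ if $b$ sees none. Since $|A|=m$, all colours at $b$ lie in $[f(b),f(b)+m)$. Order $B$ so that $f$ is non-decreasing, and let $\alpha$ and $\beta$ be the least and greatest values of $f$ on $P$.

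All colours at $P$ lie in $[\alpha,\beta+m)$, so $d_H(a',P)\leq\beta-\alpha+m$. Vertices before $P$ see only colours below $\alpha+m$, and vertices after $P$ see only colours at least $\beta$. Thus $a$ sees every colour in $[\alpha+m,\beta)$, and its edges of these colours all end in $P$. So $d_H(a,P)\geq\beta-\alpha-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Give each edge at $A_i$ weight $1/d_i$; the same normalisation is used in \cite{joint}. The total weight of $G$ is $|A|=ts$, so it suffices to show that every interval colourable $H\subseteq G$ has weight at most $11s$.

Order $B$ as in Lemma~\ref{lem:straddle} and cut it into $t$ consecutive blocks of equal size. Call $a\in A$ \emph{good} if it has at most $2d_G(a)/t$ neighbours in $G$ in every block, and \emph{bad} otherwise. An edge of $H$ from a vertex $a$ to a block $P$ is of one of three kinds.

\begin{enumerate}[(i)]
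\item \emph{The vertex $a$ is bad.} There are at most $s$ bad vertices by Lemma~\ref{lem:sampling}, so these edges have total weight at most $s$.

\item \emph{The vertex $a$ is good and does not straddle $P$.} Then $P$ is the first or the last block containing an $H$-neighbour of $a$. These edges have weight at most $4/t$ for each $a$, and so at most $4s$ in total.

\item \emph{The vertex $a$ is good and straddles $P$.} Fix $P$, and let $i$ be least such that some good vertex of $A_i$ straddles $P$. By Lemma~\ref{lem:straddle}, every vertex of $A$ has at most $2d_i/t+2m\leq3d_i/t$ edges of $H$ to $P$. The edges of this kind at $P$ therefore have weight at most
\[
\sum_{j\geq i}s\cdot\frac{3d_i}{t}\cdot\frac1{d_j}\leq\frac{6s}{t}.
\]
Over all $t$ blocks, this is at most $6s$.
\end{enumerate}
Adding the three bounds gives $11s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
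Take $t=11r$ and, by Bertrand's postulate, a prime $p$ with $4^t<p<2\cdot4^t$. The graph of Theorem~\ref{thm:construction} has $(p+1)m<tp^3<8t\cdot2^{6t}\leq2^{77r}$ vertices. Adding isolated vertices gives $\theta(n)\geq\lfloor(\log_2 n)/77\rfloor$, and $\theta(n)\geq1$ for $n\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
We repeat the argument of \cite{joint}. Take a bipartite graph $G$ with $\theta(G)\geq k$ and decompose it into $\theta(G)$ interval colourable subgraphs. The union of $k$ of them has interval thickness exactly $k$, since otherwise $G$ would have a smaller decomposition.
\end{proof}

\section{An upper bound on $\theta(n)$}\label{sec:upper}

As in \cite{AZ,HPV,joint}, we remove large interval colourable subgraphs until what is left splits into few forests. To find these subgraphs we need only two textbook facts about bipartite graphs (see \cite{Diestel}).

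\begin{theorem}[K\H{o}nig; Hall]\label{thm:KH}
Let $G$ be a bipartite graph with parts $U$ and $F$, and let $k$ be a positive integer.
\begin{enumerate}[(a)]
\item If all degrees are at most $k$, then $G$ has a proper edge-colouring with colours in $[k]$.
\item If every $S\subseteq U$ has at least $k|S|$ neighbours, then the vertices of $U$ can be assigned pairwise disjoint sets of $k$ of their neighbours.
\end{enumerate}
\end{theorem}

The whole upper bound rests on the next lemma.

\begin{lemma}\label{lem:greedy}
Let $k$ be a positive integer. Every graph $G$ of minimum degree at least $3k^2$ has an interval colourable subgraph with $k^3$ edges.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper} assuming Lemma~\ref{lem:greedy}]
Put $k=\lceil n^{2/5}\rceil$. While the graph has a subgraph of minimum degree at least $3k^2$, delete the edges of an interval colourable subgraph with $k^3$ edges. This happens at most $n^2/k^3\leq n^{4/5}$ times.

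The vertices of the remaining graph can be ordered so that each has fewer than $3k^2$ later neighbours. Placing the forward edges of each vertex in different classes splits this graph into at most $3k^2\leq12n^{4/5}$ forests. Each forest is interval colourable, as one sees by colouring outwards from a root in each component.
\end{proof}

It remains to prove the lemma. Filling missing colours with pendant edges is the idea behind the \emph{deficiency} of Giaro, Kubale and Ma\l afiejski \cite{GKM}. The point here is that a maximal choice lets us find those edges inside $G$.

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
Fix a set $A$ of $k^2$ vertices. Take a maximal set $B\subseteq V(G)\setminus A$, possibly empty, for which there is a subgraph $H\subseteq G[A,B]$ with all degrees in $B$ equal to $k$ and all degrees in $A$ at most $k$. Counting edges gives $|B|\leq|A|=k^2$. By Theorem~\ref{thm:KH}(a), colour $H$ properly with $[k]$. Every vertex of $B$ then sees all of $[k]$.

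Let $U=\{x\in A:d_H(x)<k\}$ and $F=V(G)\setminus(A\cup B)$. Each vertex of $U$ has at least $k^2$ neighbours in $F$. By the maximality of $B$, each vertex of $F$ has fewer than $k$ neighbours in $U$. Hence every $S\subseteq U$ has at least $k|S|$ neighbours in $F$, and Theorem~\ref{thm:KH}(b) gives each $x\in U$ its own $k$ neighbours in $F$. For each colour of $[k]$ missing at $x$, add an edge of that colour from $x$ to a different one of these neighbours.

Now every vertex of $A\cup B$ sees exactly $[k]$, and every vertex of $F$ sees at most one colour. This is an interval colouring of a subgraph with $k|A|=k^3$ edges.
\end{proof}

\section{On the interval thickness of a graph of given maximum degree}\label{sec:sharp}

In the proof of Lemma~\ref{lem:greedy}, each new vertex fills just one missing colour. To prove Theorem~\ref{thm:sharp}, we instead halve the range of colours and repeat the greedy step in each half. Recursive halving is a familiar device in edge-colouring \cite{Gabow}, as is repeated random halving by the local lemma \cite{Alon}. We use two standard splitting lemmas.

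\begin{lemma}\label{lem:edges}
Every bipartite graph is the edge-disjoint union of two spanning subgraphs, its \emph{halves}, in each of which every vertex $v$ has degree $\lfloor d(v)/2\rfloor$ or $\lceil d(v)/2\rceil$.
\end{lemma}

\begin{proof}
Split each vertex into vertices of degree $2$ and at most one of degree $1$, and apply Theorem~\ref{thm:KH}(a) with $k=2$.
\end{proof}

\begin{lemma}\label{lem:vertices}
Let $q\geq2$ be an integer and let $D$ be sufficiently large in terms of $q$. Every graph $G$ of maximum degree at most $D$ has a vertex partition $V_1,\dots,V_q$ with $|d_G(v,V_j)-d_G(v)/q|\leq D^{2/3}$ for all $v$ and $j$.
\end{lemma}

\begin{proof}
Assign the vertices to classes independently and uniformly. Hoeffding's inequality says that a sum of at most $D$ independent $\{0,1\}$-valued variables differs from its mean by more than $\lambda$ with probability at most $2\exp(-2\lambda^2/D)$. So the condition fails at a given vertex with probability at most $\rho=2q\exp(-2D^{1/3})$. Each of these failure events is mutually independent of all but at most $D^2$ of the others. The Lov\'asz local lemma says that, with positive probability, none of them occurs provided $e\rho(D^2+1)\leq1$, and this holds for large $D$. (See \cite{AS} for both results.)
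\end{proof}

Fix an integer $K\geq2$ so large that Lemma~\ref{lem:vertices} applies with $q=2$ to all $D\geq K$, and that $K/8\geq(2K)^{2/3}+3/2$. Put $\sigma_\ell=K(\ell-\ell^{2/3})$. Then $\sigma_1=0$ and, since $2^{-2/3}-1/2>1/8$, for $\ell\geq2$ we have
\begin{equation}\label{eq:slack}
\frac{\sigma_\ell-1}{2}-(2K\ell)^{2/3}\geq\sigma_{\ell/2}+1.
\end{equation}

In the next lemma, $B$ consists of the vertices already in use and $F$ of those still available.

\begin{lemma}\label{lem:key}
Let $\ell\geq1$ be a power of $2$. Let $G$ be a bipartite graph with parts $A$ and $B\cup F$, where $B\cap F=\varnothing$, and suppose that
\begin{enumerate}[(a)]
\item every vertex of $B$ has degree $\ell$, and every vertex of $F$ has degree at most $2\ell$;
\item for every $x\in A$, the \emph{deficit} $\delta(x)=\ell-d_G(x,B)$ is non-negative, and if it is positive then $d_G(x,F)\geq2\delta(x)+\sigma_\ell$.
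\end{enumerate}
Then some subgraph of $G$ has an interval colouring in which every vertex of $A\cup B$ sees exactly $[\ell]$.
\end{lemma}

\begin{proof}
We use induction on $\ell$. We first move as many vertices from $F$ to $B$ as we can, and then split the problem in two.

\medskip
\noindent\emph{Step 1.} For $Y\subseteq F$, call $J\subseteq G[A,Y]$ \emph{admissible} if $d_J(y)=\ell$ for all $y\in Y$ and $d_J(x)\leq\delta(x)$ for all $x\in A$. Take $Y$ maximal, possibly empty, such that an admissible $J$ exists. Let $R$ be one of the halves of $G[A,Y]$ given by Lemma~\ref{lem:edges}, and choose an admissible $J$ sharing as many edges with $R$ as possible. Put
\[
\delta'(x)=\delta(x)-d_J(x),\qquad U=\{x\in A:\delta'(x)>0\},\qquad F'=F\setminus Y.
\]
By the maximality of $Y$,
\begin{equation}\label{eq:few}
d_G(y,U)<\ell\qquad\text{for all }y\in F'.
\end{equation}

If $x\in U$, then every edge $xy$ of $R$ lies in $J$. Otherwise, as $d_R(y)\leq\ell=d_J(y)$, some edge of $J$ at $y$ lies outside $R$, and replacing it by $xy$ contradicts the choice of $J$. Hence $d_G(x,Y)\leq2d_R(x)+1\leq2d_J(x)+1$, and (b) gives
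\begin{equation}\label{eq:many}
d_G(x,F')\geq2\delta'(x)+\sigma_\ell-1\qquad\text{for all }x\in U.
\end{equation}

Let $H=G[A,B]\cup J$ and $B'=B\cup Y$. In $H$, the vertices of $B'$ have degree $\ell$ and each $x\in A$ has degree $\ell-\delta'(x)$. If $\ell=1$, then \eqref{eq:few} and \eqref{eq:many} force $U=\varnothing$. In that case $H$ is a matching covering $A\cup B$, and we give its edges colour $1$.

\medskip
\noindent\emph{Step 2.} Now let $\ell\geq2$, and split $H$ into halves $H_1,H_2$. In each $H_j$ the vertices of $B'$ have degree $\ell/2$. For $x\in A$, the new deficit $\delta_j(x)=\ell/2-d_{H_j}(x)$ equals $\lfloor\delta'(x)/2\rfloor$ or $\lceil\delta'(x)/2\rceil$. In particular it is non-negative, and it is zero outside $U$.

By \eqref{eq:many}, we may form $L\subseteq G[U,F']$ by keeping exactly $\lceil2\delta'(x)+\sigma_\ell-1\rceil$ edges at each $x\in U$. Together with \eqref{eq:few}, this ensures that $L$ has maximum degree at most $2K\ell$. Lemma~\ref{lem:vertices} gives a partition $F'=F_1\cup F_2$ such that, for $x\in U$ and $j\in\{1,2\}$,
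\[
d_L(x,F_j)\geq\delta'(x)+\frac{\sigma_\ell-1}{2}-(2K\ell)^{2/3}
\geq\delta'(x)+1+\sigma_{\ell/2}\geq2\delta_j(x)+\sigma_{\ell/2},
\]
where the middle inequality is \eqref{eq:slack}. By this and \eqref{eq:few}, the graph $H_j\cup L[U,F_j]$ satisfies (a) and (b) with $\ell/2$, $B'$, $F_j$ in place of $\ell$, $B$, $F$.

Apply the induction hypothesis to these two edge-disjoint graphs, add $\ell/2$ to every colour in the second, and take the union. Each vertex of $A\cup B'$ now sees exactly $[\ell]$. Each vertex of $F'$ belongs to only one of the two graphs, so it also sees an interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix a power of two $q\geq2K+8$. Let $D$ be a sufficiently large power of two, and let $G$ have maximum degree at most $D$. We claim that deleting at most $q^2/2$ interval colourable subgraphs reduces the maximum degree to at most $D/2$.

Put $\ell=D/q$. By Lemma~\ref{lem:vertices}, partition the vertices into $V_1,\dots,V_q$ so that every vertex has at most $2\ell$ neighbours in each class. This property survives the deletion of edges. Fix $j$, let $A$ be the set of vertices of $V_j$ whose current degree exceeds $D/2$, and let $F=V(G)\setminus V_j$. Each vertex of $F$ has at most $2\ell$ neighbours in $A$, and each vertex of $A$ has at least
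\[
D/2-2\ell\geq(K+2)\ell\geq2\ell+\sigma_\ell
\]
neighbours in $F$. Lemma~\ref{lem:key}, with $B=\varnothing$, gives an interval colourable subgraph in which every vertex of $A$ has degree $\ell$. Delete its edges, update $A$, and repeat. After at most $q/2$ rounds, every vertex of $V_j$ has degree at most $D/2$. Doing this for each $j$ proves the claim.

Starting from the least power of two $D\geq\Delta$, we apply the claim $O(\log\Delta)$ times, until the maximum degree is bounded by an absolute constant. The remaining graph splits greedily into a bounded number of matchings. Thus $\theta(G)=O(\log\Delta)$, and Theorem~\ref{thm:lower} then gives $\theta(n)=\Theta(\log n)$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:lower} and~\ref{thm:sharp} also settle the version of the problem for edges, which was considered in \cite{joint}. A graph with at most $m$ edges has maximum degree at most $m$, and every graph on $\lfloor\sqrt m\rfloor$ vertices has at most $m$ edges. The largest interval thickness of a graph with at most $m$ edges is therefore $\Theta(\log m)$.

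The constants in our two logarithmic bounds are far apart, which leaves the following question.

\begin{question}
Does $\theta(n)/\log n$ converge, and if so, to what?
\end{question}

The graph in Section~\ref{sec:lower} owes its thickness to having degrees on many different scales. For biregular bipartite graphs, it is conjectured in \cite{joint} that the interval thickness is bounded by an absolute constant. Our argument gives only a logarithmic bound for these graphs.

\end{document}
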